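\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathscr P}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the coalescent limits\\
for a solvable population model under selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cortines proved that the genealogy of Brunet and Derrida's directed polymer
model with Gumbel disorder converges, on the time scale $\log N$, to the
Bolthausen--Sznitman coalescent. He deduced this from a classification of the
limit genealogies of Wright--Fisher models with normalized i.i.d.\ weights. We
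give a short, self-contained proof of both theorems, including all the
constants in the time scales. We compare merger probabilities with one another
by integrating out a single weight. The sum of the remaining weights drops out
of the comparison, so that we need neither expansions of Laplace transforms
nor stable limit theorems.
\end{abstract}

\section{Introduction}

Selection leaves a trace in the family tree of a population. In the classical
neutral models with $N$ individuals, two lineages meet after a time of order
$N$, and the tree of a sample is asymptotically Kingman's coalescent
\cite{Kingman}. For populations whose fitnesses advance as a noisy traveling
wave, Brunet, Derrida, Mueller and Munier \cite{BDMM} predicted logarithmic
coalescence times and trees described by the Bolthausen--Sznitman coalescent.
The prediction has been confirmed for their exponential model \cite{BDMM}, for
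a variant with random selection \cite{CM}, and for branching Brownian motion
with absorption \cite{BBS}. This paper concerns another such confirmation,
due to Cortines \cite{Cortines}.

The model comes from \cite{BD}. There are $N$ particles on the line, and their
positions evolve by
\begin{equation}\label{eq:model}
X_j(t)=\max_{1\le i\le N}\{X_i(t-1)+\xi_{ij}(t)\},\qquad t\ge1,
\end{equation}
where the $\xi_{ij}(t)$ are i.i.d.\ and independent of $X(0)$. Up to sign,
this is the recursion for the ground state energies of a directed polymer. We
take the disorder to be Gumbel:
\begin{equation}\label{eq:gumbel}
\P(\xi_{ij}(t)\le x)=\exp\bigl(-e^{-\beta(x-\rho)}\bigr),
\qquad \beta>0,\ \rho\in\R .
\end{equation}
The almost surely unique maximizing index in \eqref{eq:model} is the
\emph{parent} of $j$. For a uniform sample of $n$ distinct individuals from
one generation, let $\Pi^{N,n}_r$ be the partition of $[n]=\{1,\dots,n\}$ that
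groups them by their ancestor $r$ generations earlier.

\begin{thm}[Cortines \cite{Cortines}]\label{thm:gumbel}
Assume \eqref{eq:gumbel}, and let $X(0)$ have any law on $\R^N$. Fix $T>0$ and
take the sample from generation $\lfloor T\log N\rfloor$. As $N\to\infty$, the
process $(\Pi^{N,n}_{\lfloor t\log N\rfloor};\,0\le t<T)$ converges weakly to
the Bolthausen--Sznitman coalescent on $[n]$, observed during $[0,T)$.
\end{thm}

Behind this result is the \emph{extended Wright--Fisher model}. Fix a random
variable $Y$ with values in $(0,\infty)$. In each generation, independently of
the other generations, draw i.i.d.\ copies $Y_1,\dots,Y_N$ of $Y$ and put
\[
\eta_i=\frac{Y_i}{Y_1+\dots+Y_N}.
\]
Given these weights, the $N$ members of the next generation choose their
parents independently, picking $i$ with probability $\eta_i$. Equivalently,
the family sizes are multinomial with parameters $(N,\eta)$, and the children
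are allotted to the families uniformly at random. Two given individuals are
siblings with probability $c_N=N\E[\eta_1^2]$.

The heavy-tailed cases are those with $\P(Y\ge y)\sim Cy^{-\alpha}$ for some
$\alpha,C>0$. Rescaling $Y$ does not affect $\eta$, so, as in \cite{Cortines},
we normalize this condition to
\begin{equation}\label{eq:tail}
\P(Y\ge y)\sim y^{-\alpha},\qquad y\to\infty .
\end{equation}
We write $\mu=\E[Y]\in(0,\infty]$, and $B$ denotes the beta function.

\begin{thm}[Cortines \cite{Cortines}]\label{thm:wf}
In the extended Wright--Fisher model, fix $n$ and let $N\to\infty$.
\begin{itemize}
\item[(a)] If $\E[Y^2]<\infty$, then
$(\Pi^{N,n}_{\lfloor t/c_N\rfloor};\,t\ge0)$ converges weakly to Kingman's
coalescent on $[n]$, and $Nc_N\to\E[Y^2]/\mu^2$.
\item[(b)] Under \eqref{eq:tail} with $\alpha=2$, the same convergence holds,
and $Nc_N/\log N\to2/\mu^2$.
\item[(c)] Under \eqref{eq:tail} with $1\le\alpha<2$, the process
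$(\Pi^{N,n}_{\lfloor t/c_N\rfloor};\,t\ge0)$ converges weakly to the
$\mathrm{Beta}(2-\alpha,\alpha)$-coalescent on $[n]$, whose rates are
\begin{equation}\label{eq:beta}
\lambda_{b,k}=\frac{B(k-\alpha,b-k+\alpha)}{B(2-\alpha,\alpha)} .
\end{equation}
Moreover $N^{\alpha-1}c_N\to\alpha\Gamma(\alpha)\Gamma(2-\alpha)/\mu^\alpha$
if $\alpha>1$, and $c_N\log N\to1$ if $\alpha=1$.
\item[(d)] Under \eqref{eq:tail} with $0<\alpha<1$, the chain
$(\Pi^{N,n}_r;\,r=0,1,\dots)$ converges weakly to the discrete-time
$\Xi_\alpha$-coalescent on $[n]$. In one step of the limit, $b$ blocks merge
according to a prescribed grouping with group sizes $b_1,\dots,b_a\ge1$ with
probability
\begin{equation}\label{eq:pd}
p(b_1,\dots,b_a)=\frac{\alpha^{a-1}(a-1)!}{(b-1)!}
\prod_{i=1}^a\frac{\Gamma(b_i-\alpha)}{\Gamma(1-\alpha)} .
\end{equation}
\end{itemize}
In (a)--(c), $c_N$ may be replaced by any asymptotically equivalent sequence.
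\end{thm}

In continuous time, weak convergence refers to the Skorokhod topology; in
Theorem~\ref{thm:gumbel} it is meant on every interval $[0,T_0]$ with $T_0<T$.
In \eqref{eq:pd}, a block that does not merge counts as a group of size one.

Two methods have been used for results of this kind. The first writes the
mixed moments of $\eta$ as integrals involving the Laplace transform of $Y$
and its derivatives, and evaluates them asymptotically in each range of
$\alpha$. It is the method of \cite{Cortines} for $\alpha\le2$, and of Huillet
\cite{Huillet} for Pareto weights. The second is that of Schweinsberg
\cite{Schweinsberg}, who discovered this classification for a related model
with sampling without replacement. It rests on the behavior of the total
weight: concentration at scale $N$ when $\alpha>1$, concentration at scale
$N\log N$ when $\alpha=1$, and approximation by the jumps of a stable
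subordinator when $\alpha<1$. Huillet and M\"ohle \cite{HM} combine both
methods with Karamata theory to treat regularly varying tails, an extension
that we do not consider here.

Our contribution is a simpler proof. We condition on $S=Y_2+\dots+Y_N$, as in
\cite{Schweinsberg}, and compare the conditional probabilities of two merger
events. Their ratio has a limit as $S\to\infty$, so it is enough to know that
$S$ is large. The closest precedent we know is
\cite[Proposition~1]{Huillet}: for Pareto weights, the probability that all
sampled lineages merge is expressed there as a beta integral times a moment of
$S$. In our argument that moment is never evaluated in order to identify the
rates, and the three harder parts of the theorem take a few lines each.
\begin{itemize}
\item For $\alpha<1$, comparing samples of sizes $b$ and $b+1$ gives the
seating rule of the Chinese restaurant process, and hence all of
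\eqref{eq:pd}.
\item For $\alpha=1$, comparing $c_N=N\E[\eta_1^2]$ with $1=N\E[\eta_1]$ gives
$c_N\sim1/\log N$, without any concentration result for $S$.
\item In (a)--(c), splitting the population into two halves shows that
simultaneous mergers have probability $O(c_N^2)$.
\end{itemize}
The only limit theorem that we quote is the weak law of large numbers for
variables with finite mean.

Section~\ref{sec:coal} describes the limit processes and gives an elementary
convergence criterion. Section~\ref{sec:bd} derives Theorem~\ref{thm:gumbel}
from Theorem~\ref{thm:wf}, and Section~\ref{sec:proof} proves
Theorem~\ref{thm:wf}.

\section{Coalescent processes}\label{sec:coal}

All the processes below take values in the finite set $\PP_n$ of partitions of
$[n]$, start from the partition into singletons, and move by merging blocks.

\subsection{$\Lambda$-coalescents and the $\Xi_\alpha$-coalescent}

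Let $\Lambda$ be a probability measure on $[0,1]$. The $\Lambda$-coalescent on
$[n]$ \cite{Pitman99,Sagitov} is the continuous-time Markov chain in which,
when $b$ blocks are present, any given $k\ge2$ of them merge at rate
\[
\lambda_{b,k}=\int_{[0,1]}u^{k-2}(1-u)^{b-k}\,\Lambda(\mathrm du),
\]
and no other transitions occur. Kingman's coalescent has $\Lambda=\delta_0$,
that is, $\lambda_{b,k}=\mathbf 1_{\{k=2\}}$. The
$\mathrm{Beta}(2-\alpha,\alpha)$ law gives \eqref{eq:beta}, and the case
$\alpha=1$ is the Bolthausen--Sznitman coalescent.

The discrete-time $\Xi_\alpha$-coalescent \cite{Schweinsberg} is the chain
with transition probabilities \eqref{eq:pd}. These numbers satisfy $p(1)=1$
and, with $b=b_1+\dots+b_a$,
\begin{equation}\label{eq:crp}
\frac{p(b_1,\dots,b_i+1,\dots,b_a)}{p(b_1,\dots,b_a)}=\frac{b_i-\alpha}{b},
\qquad
\frac{p(b_1,\dots,b_a,1)}{p(b_1,\dots,b_a)}=\frac{a\alpha}{b}.
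\end{equation}
This is the Chinese restaurant rule for the Poisson--Dirichlet$(\alpha,0)$
partition; see \cite[Chapter~3]{Pitman06}.

\subsection{Weak convergence of ancestral processes}

In the extended Wright--Fisher model, take $b\le N$ individuals of one
generation and group them by parent. A prescribed partition with block sizes
$b_1,\dots,b_a$ appears with probability
\begin{equation}\label{eq:pN}
p_N(b_1,\dots,b_a)=(N)_a\,\E\bigl[\eta_1^{b_1}\cdots\eta_a^{b_a}\bigr],
\qquad (N)_a=N(N-1)\cdots(N-a+1).
\end{equation}
Since generations are independent, $\Pi^{N,n}$ is a Markov chain with these
transition probabilities. The probability that $k$ prescribed individuals
among the $b$ form a block, however the others are grouped, is
\[
q_N(b,k)=N\,\E\bigl[\eta_1^k(1-\eta_1)^{b-k}\bigr].
\]
The following criterion is of a standard type (compare \cite{MS,Sagitov}).

\begin{prop}\label{prop:crit}
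Let $\lambda_{b,k}$ be the rates of a $\Lambda$-coalescent, and let
$\varepsilon_N>0$ tend to $0$. Suppose that
\[
q_N(b,k)/\varepsilon_N\to\lambda_{b,k}\quad(2\le k\le b),
\qquad p_N(2,2)/\varepsilon_N\to0 .
\]
Then $(\Pi^{N,n}_{\lfloor t/\varepsilon_N\rfloor};\,t\ge0)$ converges weakly
to the $\Lambda$-coalescent on $[n]$.
\end{prop}

\begin{proof}
A partition with two or more non-singleton blocks has probability at most
$p_N(2,2)$, as one sees by keeping two individuals from each of two such
blocks. It follows that $p_N(k,1,\dots,1)=q_N(b,k)+o(\varepsilon_N)$. Thus
every transition $\pi\to\pi'\ne\pi$ has probability
$\varepsilon_N(Q(\pi,\pi')+o(1))$, where $Q(\pi,\pi')$ is its rate in the
$\Lambda$-coalescent.

Let $\pi$ have at least two blocks, so that
$Q(\pi)=\sum_{\pi'\ne\pi}Q(\pi,\pi')>0$. The holding time at $\pi$ is
geometric, and after multiplication by $\varepsilon_N$ it converges in law to
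an exponential variable of rate $Q(\pi)$. The next state is independent of the
holding time, and its law tends to $Q(\pi,\cdot)/Q(\pi)$. There are at most
$n-1$ jumps, so the visited states and the rescaled holding times converge
jointly. The path is a Skorokhod-continuous function of these data when the
holding times are positive, which concludes the proof.
\end{proof}

\section{Reduction of Brunet and Derrida's model}\label{sec:bd}

The Gumbel model is solvable because exponential laws are stable under minima
\cite{BD,CQR}. The next proposition is the reduction of
\cite[Proposition~3.1]{Cortines}. We prove it by the same mechanism, keeping
track of parents rather than family sizes, as is done in \cite{CM} for another
model. Let $A_j(t)$ be the parent of individual $j$ of generation $t$, and let
$A(t)=(A_1(t),\dots,A_N(t))$.

\begin{prop}\label{prop:bd}
Under \eqref{eq:gumbel}, the vectors $A(2),A(3),\dots$ are i.i.d., whatever
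the law of $X(0)$. Their common law is that of the parent vector in the
extended Wright--Fisher model in which $1/Y$ is exponential with rate $1$.
\end{prop}

\begin{proof}
Let $\F_t$ be generated by $X(0)$ and the disorder up to time $t$. Put
$W(t)=\sum_ke^{\beta X_k(t)}$ and $\eta_i(t)=e^{\beta X_i(t)}/W(t)$. For
$t\ge1$, conditionally on $\F_{t-1}$, the variables
\[
\tau_{ij}=\frac{e^{-\beta(\xi_{ij}(t)-\rho)}}{\eta_i(t-1)}
=e^{\beta\rho}\,W(t-1)\,e^{-\beta(X_i(t-1)+\xi_{ij}(t))}
\]
are independent and exponential, with rates $\eta_i(t-1)$. The minimum
$\EE_j(t)=\min_i\tau_{ij}$ is attained at $i=A_j(t)$ and equals
$e^{\beta\rho}W(t-1)e^{-\beta X_j(t)}$. Hence
\begin{equation}\label{eq:etaE}
\eta_j(t)=\EE_j(t)^{-1}\Big/\sum_{k=1}^N\EE_k(t)^{-1}.
\end{equation}
As the rates sum to one over $i$, for all $i_1,\dots,i_N\in[N]$ and
$x_1,\dots,x_N\ge0$ we have
\begin{equation}\label{eq:race}
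\P\bigl(A_j(t)=i_j,\ \EE_j(t)>x_j\text{ for all }j\bigm|\F_{t-1}\bigr)
=\prod_{j=1}^N\eta_{i_j}(t-1)\,e^{-x_j}.
\end{equation}
So the $\EE_j(t)$ are i.i.d.\ with rate $1$, and they are jointly independent
of $\sigma(\F_{t-1},A(t))$. By \eqref{eq:etaE}, $\eta(t)$ has the law of the
required weights and is independent of $(A(1),\dots,A(t))$. Applying
\eqref{eq:race} at time $t+1$ with all $x_j=0$ now gives
\[
\P\bigl(A(t+1)=(i_1,\dots,i_N)\bigm|A(1),\dots,A(t)\bigr)
=\E\Bigl[\prod_{j=1}^N\eta_{i_j}(t)\Bigr].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
Let $L=\lfloor T\log N\rfloor$. The first $L-1$ steps of the ancestral process
use only $A(L),\dots,A(2)$. By Proposition~\ref{prop:bd} they have the same
law as in the extended Wright--Fisher model with
$\P(Y\ge y)=1-e^{-1/y}\sim1/y$. Apply Theorem~\ref{thm:wf}(c) with $\alpha=1$
and with $1/\log N$ in place of $c_N$. This suffices, since for $T_0<T$ we
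have $\lfloor T_0\log N\rfloor\le L-1$ when $N$ is large.
\end{proof}

One may also read off the ancestors in generation
$\lfloor(T-t)\log N\rfloor$, as in \cite{Cortines}. This moves each jump time
by at most $1/\log N$, so the right-continuous version of that process has the
same limit.

\section{Proof of Theorem \ref{thm:wf}}\label{sec:proof}

For $s>0$ and integers $1\le k\le b$, define
\[
V_s=\frac{Y}{Y+s},\qquad
h_{b,k}(s)=\E\bigl[V_s^k(1-V_s)^{b-k}\bigr],\qquad
h_k(s)=h_{k,k}(s)=\E[V_s^k].
\]
These functions take values in $(0,1]$ and do not depend on $N$, and each
$h_k$ is decreasing. Conditioning on $S=Y_2+\dots+Y_N$ gives
\begin{equation}\label{eq:cond}
q_N(b,k)=N\E[h_{b,k}(S)],\qquad c_N=N\E[h_2(S)],\qquad 1=N\E[h_1(S)].
\end{equation}
We use two lemmas, one about the functions $h_{b,k}$ and one about $S$.

\begin{lem}\label{lem:h}
The following hold as $s\to\infty$.
\begin{itemize}
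\item[(i)] Under \eqref{eq:tail}, if $k>\alpha$, then
$h_{b,k}(s)\sim\alpha B(k-\alpha,b-k+\alpha)\,s^{-\alpha}$.
\item[(ii)] Under \eqref{eq:tail} with $\alpha\in\{1,2\}$, we have
$h_\alpha(s)\sim\alpha s^{-\alpha}\log s$.
\item[(iii)] If $\E[Y^2]<\infty$, then $s^2h_2(s)\to\E[Y^2]$ and
$s^2h_3(s)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $h_{b,k}(s)=\E[f(Y/s)]$ with $f(x)=x^k(1+x)^{-b}$. Note that
$|f'(x)|\le bx^{k-1}(1+x)^{-b}$, so $|f'(x)|x^{-\alpha}$ is integrable on
$(0,\infty)$. Also $\sup_{y>0}y^\alpha\P(Y\ge y)<\infty$. By Fubini's theorem,
dominated convergence and an integration by parts,
\[
s^\alpha h_{b,k}(s)=\int_0^\infty f'(x)\,s^\alpha\P(Y\ge sx)\dd x
\longrightarrow\int_0^\infty f'(x)x^{-\alpha}\dd x
=\alpha\int_0^\infty\frac{x^{k-\alpha-1}}{(1+x)^b}\dd x .
\]
The last integral equals $B(k-\alpha,b-k+\alpha)$.

(ii) From $\frac{\mathrm d}{\mathrm ds}(sV_s)=V_s^2$ we get
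$\frac{\mathrm d}{\mathrm ds}(sV_s)^\alpha=\alpha s^{\alpha-1}V_s^{\alpha+1}$.
Integrating and taking expectations,
\[
s^\alpha h_\alpha(s)=\alpha\int_0^su^{\alpha-1}h_{\alpha+1}(u)\dd u .
\]
By (i), the integrand is equivalent to $\alpha B(1,\alpha)/u=1/u$ as
$u\to\infty$.

(iii) Use dominated convergence, with $sV_s\uparrow Y$ and
$1\ge V_s\downarrow0$.
\end{proof}

Part (i) of the next lemma is the usual Chernoff bound, which also appears in
\cite{Cortines,HM,Schweinsberg}. Part (ii) is the comparison announced in the
introduction.

\begin{lem}\label{lem:S}
\textup{(i)} If $0<m<\mu$, then $\P(S\le mN)$ decays exponentially in $N$.

\textup{(ii)} Let $g,h:(0,\infty)\to(0,1]$ be measurable, with
$g(s)/h(s)\to\kappa<\infty$ as $s\to\infty$. There is $\delta>0$ such that,
for any random variables $Z_N\in[0,1]$, possibly dependent on $S$,
\[
\E[Z_N\,g(S)]=(\kappa+o(1))\,\E[Z_N\,h(S)]+O(e^{-\delta N}).
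\]
\end{lem}

\begin{proof}
By monotone convergence, $(1-\E[e^{-uY}])/u\to\mu$ as $u\downarrow0$. Choose
$u>0$ such that $\theta:=1-\E[e^{-uY}]>um$. Markov's inequality gives
$\P(S\le mN)\le e^{umN-\theta(N-1)}$, which proves (i). For (ii), fix
$m\in(0,\mu)$, multiply the inequality
\[
|g(S)-\kappa h(S)|\le h(S)\sup_{s>mN}\Bigl|\frac{g(s)}{h(s)}-\kappa\Bigr|
+(1+\kappa)\mathbf 1_{\{S\le mN\}}
\]
by $Z_N$, and take expectations.
\end{proof}

\subsection{Convergence to the $\Xi_\alpha$-coalescent when $\alpha<1$}

\begin{proof}[Proof of Theorem~\ref{thm:wf}(d)]
Fix $b_1,\dots,b_a\ge1$ with sum $b$, and let
$Z_N=\prod_{i=2}^a(Y_i/S)^{b_i}\in[0,1]$, with $Z_N=1$ if $a=1$. Since
$\eta_i=(1-\eta_1)Y_i/S$ for $i\ge2$, integrating out $Y_1$ in \eqref{eq:pN}
gives
\begin{align*}
p_N(b_1,b_2,\dots,b_a)&=(N)_a\,\E[Z_N\,h_{b,b_1}(S)],\\
p_N(b_1+1,b_2,\dots,b_a)&=(N)_a\,\E[Z_N\,h_{b+1,b_1+1}(S)].
\end{align*}
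As $b_1\ge1>\alpha$, Lemma~\ref{lem:h}(i) applies to both functions, and
\[
\frac{h_{b+1,b_1+1}(s)}{h_{b,b_1}(s)}\longrightarrow
\frac{B(b_1+1-\alpha,\,b-b_1+\alpha)}{B(b_1-\alpha,\,b-b_1+\alpha)}
=\frac{b_1-\alpha}{b}.
\]
The function $p_N$ is symmetric and bounded by $1$, so Lemma~\ref{lem:S}(ii)
yields, for every $i\le a$,
\begin{equation}\label{eq:old}
p_N(b_1,\dots,b_i+1,\dots,b_a)=\frac{b_i-\alpha}{b}\,p_N(b_1,\dots,b_a)+o(1).
\end{equation}
An additional individual either joins one of the $a$ families or belongs to a
new one. Subtracting the $a$ probabilities \eqref{eq:old} from
$p_N(b_1,\dots,b_a)$ therefore leaves
\begin{equation}\label{eq:new}
p_N(b_1,\dots,b_a,1)=\frac{a\alpha}{b}\,p_N(b_1,\dots,b_a)+o(1).
\end{equation}
Compare \eqref{eq:old} and \eqref{eq:new} with \eqref{eq:crp}. Since
$p_N(1)=1$, induction on $b$ gives $p_N\to p$ pointwise. Thus the transition
matrices on $\PP_n$ converge, and so do the chains.
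\end{proof}

Identifying Poisson--Dirichlet weights by a recursion on the sample size is an
idea familiar from spin glasses, where the recursion comes from the
Ghirlanda--Guerra identities \cite{GG,Talagrand}.

\subsection{The time scale}

\begin{prop}\label{prop:cN}
The asymptotics of $c_N$ stated in Theorem~\ref{thm:wf}(a)--(c) hold.
\end{prop}

\begin{proof}
\emph{The case $\alpha=1$.} Here $\mu=\infty$, and Lemma~\ref{lem:h} gives
$h_1(s)\sim(\log s)/s$ and $h_2(s)\sim1/s$. Let $G=\{N<S\le N(\log N)^3\}$.
Since $h_2\le h_1$ and $h_1$ decreases, Lemma~\ref{lem:S}(i) shows that
\[
N\E[h_2(S);G^c]\le N\E[h_1(S);G^c]
\le N\P(S\le N)+Nh_1\bigl(N(\log N)^3\bigr)=O\bigl((\log N)^{-2}\bigr).
\]
Uniformly on $G$ we have $h_2(S)/h_1(S)\sim1/\log S\sim1/\log N$. The last two
identities in \eqref{eq:cond} now give
\[
c_N=\frac{1+o(1)}{\log N}\,N\E[h_1(S);G]+O\bigl((\log N)^{-2}\bigr)
=\frac{1+o(1)}{\log N}.
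\]

\emph{The remaining cases.} Here $\mu<\infty$, and we use a sandwich argument
as in \cite{Schweinsberg}. By Lemma~\ref{lem:h}, in cases (a), (b) and (c)
respectively, $h_2(s)$ is equivalent to
\begin{equation}\label{eq:h2}
\E[Y^2]\,s^{-2},\qquad 2s^{-2}\log s,\qquad
\alpha\Gamma(\alpha)\Gamma(2-\alpha)\,s^{-\alpha}.
\end{equation}
In each case, therefore, the claim is that $c_N\sim Nh_2(\mu N)$. For
$0<m<\mu<M$, monotonicity of $h_2$ gives
\[
h_2(MN)\,\P(S\le MN)\le c_N/N\le h_2(mN)+\P(S\le mN).
\]
The first probability tends to $1$ by the law of large numbers, and the second
is $o(h_2(\mu N))$ by Lemma~\ref{lem:S}(i). By \eqref{eq:h2},
$h_2(xN)/h_2(\mu N)\to(\mu/x)^\gamma$ for each $x>0$, where $\gamma=2$ in case
(a) and $\gamma=\alpha$ otherwise. Divide by $h_2(\mu N)$, let $N\to\infty$,
and then let $m$ and $M$ tend to $\mu$.
\end{proof}

\subsection{Convergence to the Kingman and Beta coalescents}

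\begin{proof}[Proof of Theorem~\ref{thm:wf}(a)--(c)]
By Proposition~\ref{prop:cN}, $c_N\to0$. We check the two conditions of
Proposition~\ref{prop:crit} for $\varepsilon_N=c_N$; they then hold for every
equivalent sequence too.

\emph{Single mergers.} Let $\lambda_{b,k}$ be the rates of the claimed limit.
For $2\le k\le b$,
\begin{equation}\label{eq:ratio}
h_{b,k}(s)/h_2(s)\to\lambda_{b,k},\qquad s\to\infty .
\end{equation}
In case (c) this is immediate from Lemma~\ref{lem:h}(i). In cases (a) and (b),
Lemma~\ref{lem:h} gives $h_3=o(h_2)$, and \eqref{eq:ratio} follows from
\[
h_{b,k}\le h_3\quad(k\ge3),\qquad 0\le h_2-h_{b,2}\le(b-2)h_3 .
\]
By \eqref{eq:cond}, \eqref{eq:ratio} and Lemma~\ref{lem:S}(ii) with $Z_N=1$,
\[
q_N(b,k)=(\lambda_{b,k}+o(1))\,c_N+O(Ne^{-\delta N}).
\]
The last term is $o(c_N)$, because $c_N\ge N\E[\eta_1]^2=1/N$.

\emph{Simultaneous mergers.} Choose disjoint subsets $I\ni1$ and $J\ni2$ of
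$[N]$, both of size $\ell=\lfloor N/2\rfloor$. Then
\[
\eta_1\le\frac{Y_1}{\sum_{i\in I}Y_i},\qquad
\eta_2\le\frac{Y_2}{\sum_{j\in J}Y_j}.
\]
The two upper bounds are independent, and each has second moment
$c_\ell/\ell$. Since $c_\ell=O(c_N)$ by Proposition~\ref{prop:cN}, we conclude
that
\[
p_N(2,2)\le N^2\,\E[\eta_1^2\eta_2^2]\le(Nc_\ell/\ell)^2=O(c_N^2)=o(c_N).
\qedhere
\]
\end{proof}

\end{document}
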